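\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{Pro}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{qu}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\SS{{\mathfrak S}}

\begin{document}

\title{A class of strongly reflexive Polish groups which are not nuclear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A topological abelian group $G$ is called {\it strongly reflexive} if all closed subgroups and all Hausdorff quotients of $G$ and of its dual group are Pontryagin reflexive.

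It is known that every complete metrizable nuclear group is strongly reflexive, and that a strongly reflexive Fr\'echet space is nuclear. We prove that the second assertion fails for groups: there are monothetic Polish strongly reflexive groups which {\bf are not} nuclear, and which do not even embed in a unitary group. Their product with the real line {\bf is not} strongly reflexive. The examples are weighted groups of null sequences, whose terms lie in almost dense subgroups of prime order of finite-dimensional tori. We first show that every group of this class is strongly reflexive. Then we prove that such a group $G$ is nuclear iff the dimensions of the tori are bounded by a power of the weights, iff $G\times\R$ is strongly reflexive.
\end{abstract}

\maketitle

\section{Introduction}

The Pontryagin--van Kampen theorem identifies a locally compact abelian group with its bidual. It also applies to all closed subgroups and Hausdorff quotients of the group and of its dual. Outside the locally compact class this hereditary form of duality is rare. Brown, Higgins and Morris \cite{BHM} established it for countable products of lines and circles, and it was studied systematically by Banaszczyk \cite{B}.

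All groups below are abelian, apart from unitary groups, and $\T=\R/\Z$. For a topological group $G$ we denote by $G^\wedge$ the group of continuous homomorphisms $G\to\T$ ({\it continuous characters}), with the compact-open topology. The group $G$ is {\it reflexive} if the evaluation map $\alpha_G:G\to G^{\wedge\wedge}$ is a topological isomorphism.

\begin{definition}\label{sr}
A topological group $G$ is {\it strongly reflexive} if every closed subgroup and every Hausdorff quotient of $G$ and of $G^\wedge$ is reflexive.
\end{definition}

The main source of such groups is Banaszczyk's class of {\it nuclear groups} (Definition \ref{nuc}). It contains the locally compact groups and the nuclear locally convex spaces, and it is closed under subgroups, Hausdorff quotients and products \cite[\S 7]{B}.

\begin{theorem}\label{ban}{\em (\cite[\S 17]{B}, \cite[\S 20]{A})}
Every complete metrizable nuclear group is strongly reflexive.
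\end{theorem}

For vector spaces the converse holds.

\begin{theorem}\label{bb}{\em (\cite{BB}, \cite[\S 6]{B})}
A metrizable locally convex space which is not nuclear contains a discrete subgroup which is not weakly closed. Hence a Fr\'echet space is strongly reflexive iff it is nuclear.
\end{theorem}

Every strongly reflexive group previously known to us is nuclear; see \cite{CDM} for a survey of the subject. Theorems \ref{ban} and \ref{bb} leave open whether this is necessary.

\begin{qu}\label{Q1}
Is every strongly reflexive group nuclear? Is this so at least for Polish groups?
\end{qu}

A second problem concerns products. The product of the strongly reflexive groups $\R^{\N}$ and $\R^{(\N)}$ is not strongly reflexive \cite[\S 17]{B}. In this example one factor is not metrizable, and neither is locally compact. On the other hand, by the results of Banaszczyk, Chasco and Mart\'in-Peinador on open and compact subgroups \cite{BCM}, strong reflexivity survives multiplication by a discrete or by a compact group. Their results do not cover the remaining basic locally compact group.

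\begin{qu}\label{Q2}
If $G$ is strongly reflexive, is $G\times\R$ strongly reflexive?
\end{qu}

We are not aware of an earlier answer to either question. Both answers are negative, and one group shows it.

\begin{theorem}\label{main}
There is a monothetic Polish group $G$ with the following properties.
\begin{itemize}
\item[(a)] $G$ is strongly reflexive. Moreover, every closed subgroup of $G$ or of $G^\wedge$ is a topological direct summand.
\item[(b)] $G$ is not nuclear, and it is not topologically isomorphic to a subgroup of a unitary group with the strong operator topology.
\item[(c)] $G\times\R$ has a discrete subgroup $\Gamma_0$ such that the continuous characters of $(G\times \R)/\Gamma_0$ do not separate points. In particular, $G\times\R$ is not strongly reflexive.
\end{itemize}
\end{theorem}

The construction starts from the groups of null sequences studied by Dikranjan, Mart\'in-Peinador and Tarieladze \cite{DMT}. They showed that for a compact connected metrizable group $X$, every character of $c_0(X)$ which is continuous in the uniform topology depends on finitely many coordinates. The reason is that small elements placed in different coordinates have a small sum, while every element of $X$ is a sum of small ones. The basic case is the group $c_0(\T)$ of Rolewicz \cite{Ro}. It is reflexive \cite{Ga}, but it is not strongly reflexive (Remark \ref{nien}).

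We modify $c_0(\T)$ in two ways. We split the coordinates into finite blocks, and replace the torus $\T^{k_l}$ of the $l$-th block by a subgroup $X_l$ of prime order. This subgroup is so dense that the argument of \cite{DMT} still works in it, in a quantitative form, but it has no proper non-zero subgroups. We also attach to the block a weight $R_l$ exceeding the product of the orders of the earlier blocks, and put
$$
G(\SS)=\Big\{x\in\prod_{l\in\N}X_l:\ \lim_l R_l^{\,i}\,\|x_l\|=0\ \text{ for all } i\Big\}.
$$
Here $\SS=(R_l,k_l,X_l)_{l\in\N}$ is an {\it admissible system} (Definition \ref{adm}), and the dimensions $k_l$ may be chosen freely. Theorem \ref{main} is a particular case of the following statement.

\begin{theorem}\label{class}
Let $\SS=(R_l,k_l,X_l)_{l\in\N}$ be an admissible system. Then $G:=G(\SS)$ is a strongly reflexive monothetic Polish group, and the following conditions are equivalent:
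\begin{itemize}
\item[(i)] $G$ is nuclear.
\item[(ii)] There is $C\in\N$ such that $k_l\le R_l^{\,C}$ for all $l$.
\item[(iii)] $G$ is topologically isomorphic to a subgroup of a unitary group with the strong operator topology.
\item[(iv)] $G\times\R$ is strongly reflexive.
\end{itemize}
\end{theorem}

The proof occupies Sections 3--6. In Section 4 we compute the dual by the method of \cite{DMT}. In Section 5 we use the weights to show that every coordinate projection of $G$ is a limit of multiplications by integers. This adapts the familiar primary decomposition of procyclic groups, and it determines all closed subgroups. Section 6 contains the equivalences. The plan of building a discrete subgroup block by block, which we follow there, comes from \cite{BB,B}. Theorem \ref{ban} is used only for the implication (i)$\Rightarrow$(iv), and so Theorem \ref{main} does not depend on it. Section 7 lists some problems that remain open.

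\subsection*{Notation and terminology}
We write $\N=\{1,2,\dots\}$. For $t\in\T$, $\|t\|$ is the distance from $t$ to $0$, and $\T_+=\{t:\|t\|\le 1/4\}$. For $y\in\T^k$ we put $\|y\|=\max_r\|y_r\|$. A set $X\subset\T^k$ is {\it $\eta$-dense} if every point of $\T^k$ is at distance at most $\eta$ from a point of $X$.

The symbols $|\cdot|_1$ and $|\cdot|_\infty$ denote the usual norms of $\R^k$, and $\delta_1,\dots,\delta_k$ is its standard basis. For $m\in\Z^k$ and $y\in\T^k$ we write $m\cdot y=\sum_r m_ry_r$. Thus $\|m\cdot y\|\le|m|_1\|y\|$.

A subset of a topological group is {\it quasi-convex} if it is an intersection of sets $\xi^{-1}(\T_+)$, with $\xi$ a continuous character. A group is {\it locally quasi-convex} if it has a base of quasi-convex neighborhoods of $0$. For a subset $U$ of a group and $n\in\N$ we put $U_{(n)}=\{x: x,2x,\dots,nx\in U\}$.

\section{Nuclear groups}

Let $A,B$ be symmetric convex subsets of a real vector space $E$. The Kolmogorov diameter $d_k(A,B)$ is the infimum of those $t>0$ for which $A\subset tB+L$ for some linear subspace $L$ with $\dim L<k$.

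\begin{definition}\label{nuc}\cite[(7.1)]{B}
A Hausdorff group $G$ is {\it nuclear} if for every neighborhood $U$ of $0$, every $c>0$ and every $m\in\N$ there are a vector space $E$, symmetric convex sets $A,B\subset E$ with $d_k(A,B)\le ck^{-m}$ for all $k\in \N$, a subgroup $H\subset E$ and a homomorphism $\phi:H\to G$ such that $\phi(H\cap A)$ is a neighborhood of $0$ and $\phi(H\cap B)\subset U$.
\end{definition}

We shall need the following standard consequence of the definition.

\begin{Pro}\label{pack}
Let $U$ be a neighborhood of $0$ in a nuclear group. There is a neighborhood $V$ of $0$ with the following property. If $n\in\N$, and $g_1,\dots,g_M\in V$ satisfy $g_a-g_b\notin U_{(n)}$ for $a\ne b$, then $M\le(6n)^{4n}$.
\end{Pro}

\begin{proof}
Apply Definition \ref{nuc} with $c=1/2$ and $m=1$, and let $V=\phi(H\cap A)$. Since $d_1(A,B)<1$, we have $A\subset B$. Let $\nu$ be the Minkowski seminorm of $B$ on its linear span. Since $d_{4n}(A,B)<1/(4n)$, this span contains a subspace $L$ with $\dim L<4n$ and $A\subset\frac1{4n}B+L$.

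Choose $x_a\in H\cap A$ with $\phi(x_a)=g_a$. If $\nu(x_a-x_b)<1/n$, then $j(x_a-x_b)\in H\cap B$ for $j=1,\dots,n$, and so $g_a-g_b\in U_{(n)}$. Hence $\nu(x_a-x_b)\ge1/n$ for $a\ne b$.

Now pick $z_a\in L$ with $\nu(x_a-z_a)\le1/(4n)$. The open balls of $(L,\nu)$ with centers $z_a$ and radius $1/(4n)$ are pairwise disjoint, and they lie in the ball with center $0$ and radius $1+1/(2n)$. Comparing volumes in $L/(L\cap\ker\nu)$ we get $M\le(4n+2)^{4n}\le (6n)^{4n}$.
\end{proof}

We also record two elementary facts about the circle.

\begin{lemma}\label{circle}
\begin{itemize}
\item[(a)] If $t\in\T$ and $t,2t,\dots,nt\in\T_+$, then $\|t\|\le1/(4n)$. In particular, $\T_+$ contains no non-zero subgroup.
\item[(b)] Let $\tau_1,\dots,\tau_k\in[-1/8,1/8]$. If every sum $\sum_r\varepsilon_r\tau_r$ with $\varepsilon_r\in\{0,1,-1\}$ is within $1/8$ of an integer, then $\sum_r|\tau_r|\le1/8$.
\end{itemize}
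\end{lemma}

\begin{proof}
(a) Suppose that $\|t\|>1/(4n)$. The least $j$ with $j\|t\|>1/4$ satisfies $j\le n$ and $j\|t\|\le1/2$. Then $jt\notin\T_+$.

(b) Let $s_j=\sum_{r\le j}|\tau_r|$. If $s_j\le1/8$, then $s_{j+1}\le1/4$. As $s_{j+1}$ is within $1/8$ of an integer, $s_{j+1}\le1/8$. The claim follows by induction.
\end{proof}

\section{Weighted groups of null sequences}

\subsection{Admissible systems}

\begin{definition}\label{adm}
Let $\SS=(R_l,k_l,X_l)_{l\in\N}$, where $R_l,k_l\in\N$ and $X_l$ is a subgroup of $\T^{k_l}$ of prime order $q_l$. Put
$$
Q_l=q_1\cdots q_l,\qquad K_l=k_1+\dots+k_l,\qquad \eta_l=2^{-K_l}R_l^{-l},
$$
with $Q_0=1$ and $K_0=0$. We call $\SS$ an {\it admissible system} if
\begin{itemize}
\item[(A1)] $3<q_1<q_2<\cdots$;
\item[(A2)] $R_l\ge2Q_{l-1}$ for all $l$;
\item[(A3)] $X_l$ is $\eta_l$-dense in $\T^{k_l}$ for all $l$.
\end{itemize}
\end{definition}

Conditions (A1) and (A2) give $R_l\ge2^l$. We use this inequality without further comment.

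\begin{lemma}\label{exist}
Let $k\in\N$ and $0<\eta<1/2$. For every sufficiently large prime $q$, the torus $\T^k$ has an $\eta$-dense subgroup of order $q$.
\end{lemma}

\begin{proof}
By Kronecker's theorem there are $\theta\in\T^k$ and $M\in\N$ such that $\{\theta,2\theta,\dots,M\theta\}$ is $\eta/2$-dense. For a prime $q\ge2M/\eta$ choose $a\in\T^k$ with $qa=0$ and $\|a-\theta\|\le1/q$. Then $\|ja-j\theta\|\le\eta/2$ for $1\le j\le M$, so the subgroup generated by $a$ is $\eta$-dense. It is non-zero because $\eta<1/2$.
\end{proof}

Admissible systems can therefore be built by recursion. At step $l$ one chooses first $R_l\ge 2Q_{l-1}$, then an {\it arbitrary} $k_l$, and finally $X_l$.

\subsection{The group $G(\SS)$}

From now on $\SS$ is a fixed admissible system. For $x=(x_l)\in\prod_lX_l$ and $i=0,1,2,\dots$ put
$$
N_i(x)=\sup_{l}R_l^{\,i}\|x_l\|,\qquad G=G(\SS)=\{x:N_i(x)<\infty\text{ for all }i\}.
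$$
Since $R_l\to\infty$, this is the group described in the Introduction. We give it the topology defined by the group norms $N_i$. As $N_{i+1}\ge2N_i$, the sets
$$
U_i=\{x\in G:N_i(x)\le1/4\}
$$
form a base at $0$. Listing all the coordinates $x_{l,r}$ in one sequence, we can view $G$ as a subgroup of $c_0(\T)$, and then $N_0$ is the uniform norm.

We identify $X_l$ with the subgroup of elements of $G$ vanishing outside the $l$-th block. For $I\subset\N$, let $P_I:G\to G$ be the continuous projection which replaces $x_l$ by $0$ for $l\notin I$. We put $G_I=P_I(G)$. Clearly
\begin{equation}\label{tail}
N_i\big(x-P_{\{1,\dots,J\}}x\big)\le2^{-J}N_{i+1}(x)\qquad(x\in G,\ J\in\N).
\end{equation}
We denote by $p_{l,r}$ the continuous character $x\mapsto x_{l,r}$, where $1\le r\le k_l$.

\begin{Pro}\label{basic}
\begin{itemize}
\item[(a)] $G$ is a Polish group, and $\bigoplus_{l\in I}X_l$ is dense in $G_I$ for every $I\subset\N$.
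\item[(b)] $G$ is locally quasi-convex.
\item[(c)] $G$ contains an element $a$ with $a_l\ne0$ for all $l$.
\end{itemize}
\end{Pro}

\begin{proof}
(a) A Cauchy sequence $(x^{(n)})$ is eventually constant in each block. Let $x$ be its blockwise limit. Then $N_i(x-x^{(n)})\le\sup_{m\ge n}N_i(x^{(m)}-x^{(n)})$, so $x\in G$ and $x^{(n)}\to x$. Thus $G$ is complete and metrizable. The density assertion, and with it separability, follows from (\ref{tail}).

(b) By Lemma \ref{circle}(a), $U_i$ is the intersection of the sets $(jp_{l,r})^{-1}(\T_+)$ with $l\in\N$, $r\le k_l$ and $1\le j\le R_l^{\,i}$.

(c) Choose $a_l\in X_l$ within $\eta_l$ of $(2\eta_l,0,\dots,0)$. Then $0<\|a_l\|\le3R_l^{-l}$.
\end{proof}

In $c_0(\T)$ one can add any number of small elements with different supports without leaving a neighborhood of $0$. The next lemma says that each block of $G$ retains this property. Let $\Lambda_l$ be the preimage of $X_l$ in $\R^{k_l}$. We use the same letter for an element of $\Lambda_l$ and for its image in $X_l$.

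\begin{lemma}\label{cube}
Let $i\ge0$, $l\ge i+3$, $k=k_l$ and $\rho=1/(8R_l^{\,i})$. There are $e_1,\dots,e_k\in\Lambda_l$ such that $|e_r-\rho\delta_r|_\infty\le\eta_l$ for all $r$, and
\begin{equation}\label{frame}
\frac\rho2\,|t|_\infty\le\Big|\sum_{r=1}^kt_re_r\Big|_\infty\le\frac{3\rho}2\,|t|_\infty\qquad(t\in\R^k).
\end{equation}
In particular, $e_1,\dots,e_k$ is a basis of $\R^k$, and every element $\sum_rt_re_r$ of $\Lambda_l$ with $|t|_\infty\le1$ has its image in $U_i$.
\end{lemma}

\begin{proof}
The vectors $e_r$ exist by (A3). Since $R_l\ge8$, we have $k\eta_l\le R_l^{-l}\le R_l^{-i-3}\le\rho/2$. Hence $|\sum_rt_re_r-\rho t|_\infty\le\frac\rho2|t|_\infty$, which gives (\ref{frame}). For the last assertion note that $3\rho/2<1/(4R_l^{\,i})$.
\end{proof}

\section{The topological dual of $G(\SS)$. Reflexivity}

For $\xi\in G^\wedge$ put $\xi_l=\xi\circ P_{\{l\}}$, and for $I\subset\N$ let
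$$
Y_I=\{\xi\in G^\wedge:\xi=\xi\circ P_I\}.
$$
This is a closed subgroup of $G^\wedge$. The group $Y_l:=Y_{\{l\}}$ is the dual of $X_l$, and has order $q_l$. Each $N_i$ is bounded on compact subsets of $G$. Therefore (\ref{tail}) gives
\begin{equation}\label{series}
\xi=\lim_{J}\sum_{l\le J}\xi_l\quad\text{in }G^\wedge,\qquad\text{for every }\xi\in G^\wedge .
\end{equation}

A continuous character of $c_0(\T)$ involves only finitely many coordinates \cite{Ni,DMT}. The corresponding statement for $G$ is that a character involves at most $R_l^{\,i}$ coordinates of the $l$-th block, however large $k_l$ may be.

\begin{Pro}\label{dual}
The continuous characters of $G$ are exactly the maps
$$
x\mapsto\sum_{l=1}^\infty m_l\cdot x_l ,
$$
where $m_l\in\Z^{k_l}$ and there is an $i$ such that $|m_l|_1\le R_l^{\,i}$ for all $l$.
\end{Pro}

\begin{proof}
If $|m_l|_1\le R_l^{\,i}$, then $\|m_l\cdot x_l\|\le2^{-l}N_{i+1}(x)$. So the series converges and defines a continuous character.

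Conversely, let $\xi\in G^\wedge$, and choose $i$ such that $\|\xi(x)\|\le1/8$ for $x\in U_i$. Fix $l\ge i+3$, and take $\rho$ and $e_1,\dots,e_k$ from Lemma \ref{cube}. We regard $\xi_l$ as a character of $\Lambda_l$ vanishing on $\Z^k$.

Let $\tau_r\in[-1/8,1/8]$ represent $\xi_l(e_r)$. All the sums $\sum_r\varepsilon_re_r$ with $\varepsilon_r\in\{0,1,-1\}$ lie in $U_i$. Hence $\sum_r|\tau_r|\le1/8$ by Lemma \ref{circle}(b). Let $\lambda$ be the linear functional on $\R^k$ with $\lambda(e_r)=\tau_r$. Then
\begin{equation}\label{lam}
\Big|\lambda\Big(\sum_rt_re_r\Big)\Big|\le\frac18\,|t|_\infty\qquad(t\in\R^k).
\end{equation}
Together with (\ref{frame}), this gives $|\lambda(y)|\le|y|_\infty/(4\rho)$ for all $y\in\R^k$.

Consider the character $\zeta=\xi_l-\lambda \pmod 1$ of $\Lambda_l$. It vanishes at $e_1,\dots,e_k$. Modulo these vectors, every element of $\Lambda_l$ is congruent to some $y=\sum_rt_re_r\in\Lambda_l$ with $|t|_\infty\le1/2$. For such a $y$ we have $\|\xi_l(y)\|\le1/8$ by Lemma \ref{cube}, and $|\lambda(y)|\le1/16$ by (\ref{lam}). Thus $\zeta(\Lambda_l)$ is a subgroup of $\T$ contained in $\T_+$, and so $\zeta=0$.

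Since $\xi_l$ vanishes on $\Z^k$, the vector $m_l=(\lambda(\delta_r))_{r\le k}$ has integer entries. We have shown that $\xi_l(y)=m_l\cdot y$ on $X_l$, and that
$$
|m_l|_1\le\frac1{4\rho}=2R_l^{\,i}\le R_l^{\,i+1}.
$$
For each of the finitely many $l<i+3$, the character $\xi_l$ extends from $X_l$ to $\T^{k_l}$, so it too is given by an integer vector $m_l$. It remains to enlarge $i$ and to apply (\ref{series}).
\end{proof}

\begin{Pro}\label{refl}
The group $G$ is reflexive.
\end{Pro}

\begin{proof}
The evaluation map of a metrizable group is continuous. That of a Hausdorff locally quasi-convex group is injective, and open onto its image (see \cite[\S\S 5--6]{A} for both facts). By Proposition \ref{basic} we only have to prove that $\alpha_G$ is surjective.

Let $\theta\in G^{\wedge\wedge}$. By duality for finite groups, for each $l$ there is $x_l\in X_l$ such that $\theta(\xi)=\xi(x_l)$ for all $\xi\in Y_l$. Fix $i$, and put
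$$
F_l=\{jp_{l,r}:1\le j\le R_l^{\,i},\ r\le k_l\}\subset Y_l .
$$
For $\xi\in F_l$ and $y\in G$ we have $\|\xi(y)\|\le2^{-l}N_{i+1}(y)$. Hence every neighborhood of $0$ in $G^\wedge$ contains $F_l$ for all large $l$. It follows that $\theta(F_l)\subset\T_+$ for large $l$, and then $R_l^{\,i}\|x_l\|\le1/4$ by Lemma \ref{circle}(a).

As $i$ was arbitrary, $x=(x_l)$ belongs to $G$. The characters $\theta$ and $\alpha_G(x)$ agree on every $Y_l$. By (\ref{series}) they are equal.
\end{proof}

\section{The closed subgroups of $G(\SS)$ and of its dual}

\begin{lemma}\label{crt}
For every $I\subset\N$ there is a sequence of integers $(n_J)_{J\in\N}$ such that
$$
n_Jx\to P_Ix\ \text{ in }G\qquad\text{and}\qquad n_J\xi\to\xi\circ P_I\ \text{ in }G^\wedge
$$
for all $x\in G$ and all $\xi\in G^\wedge$.
\end{lemma}

\begin{proof}
Let $\varepsilon_l=1$ for $l\in I$, and $\varepsilon_l=0$ otherwise. By the Chinese remainder theorem there is an integer $n_J$ with $0\le n_J<Q_J$ and $n_J\equiv\varepsilon_l\pmod{q_l}$ for all $l\le J$.

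The $l$-th block of $n_Jx-P_Ix$ is $(n_J-\varepsilon_l)x_l$. It vanishes for $l\le J$. For $l>J$ we have $|n_J-\varepsilon_l|\le Q_J\le R_l$ by (A2). Consequently
$$
N_i(n_Jx-P_Ix)\le\sup_{l>J}R_l^{\,i+1}\|x_l\|\le2^{-J}N_{i+2}(x).
$$
So $n_Jx-P_Ix\to0$ uniformly on compact subsets of $G$. This gives both assertions, because $(n_J\xi-\xi\circ P_I)(x)=\xi(n_Jx-P_Ix)$.
\end{proof}

\begin{theorem}\label{subgroups}
\begin{itemize}
\item[(a)] The closed subgroups of $G$ are exactly the groups $G_I$, $I\subset\N$.
\item[(b)] The closed subgroups of $G^\wedge$ are exactly the groups $Y_I$, $I\subset\N$.
\item[(c)] All these subgroups are topological direct summands, and $G$ is strongly reflexive and monothetic.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $H$ be a closed subgroup of $G$, and let $I=\{l:P_{\{l\}}H\ne0\}$. Then $H\subset G_I$. By Lemma \ref{crt}, $P_{\{l\}}H\subset H$ for all $l$. If $l\in I$, then $P_{\{l\}}H=X_l$, because $X_l$ has prime order. Hence $H$ contains $\bigoplus_{l\in I}X_l$, and $H=G_I$ by Proposition \ref{basic}(a).

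(b) Let $H$ be a closed subgroup of $G^\wedge$, and let $I$ be the set of those $l$ for which $\xi_l\ne0$ for some $\xi\in H$. By (\ref{series}), $H\subset Y_I$. By Lemma \ref{crt}, $\xi\in H$ implies $\xi_l\in H$. Since $Y_l$ has prime order, $Y_l\subset H$ for $l\in I$. A second application of (\ref{series}) gives $Y_I\subset H$.

(c) The continuous projections $P_I$ and $\xi\mapsto\xi\circ P_I$ give topological decompositions
$$
G=G_I\times G_{\N\setminus I},\qquad G^\wedge=Y_I\times Y_{\N\setminus I}.
$$
By (a) and (b), every closed subgroup and every Hausdorff quotient of $G$ or of $G^\wedge$ is therefore isomorphic to a direct factor of one of these two groups. Now $G$ is reflexive by Proposition \ref{refl}, and hence so is $G^\wedge$. A direct factor of a reflexive group is reflexive, since $\alpha_{A\times B}=\alpha_A\times\alpha_B$ under the natural identifications. Thus $G$ is strongly reflexive.

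Finally, the element $a$ of Proposition \ref{basic}(c) lies in no $G_I$ with $I\ne\N$. By (a) it generates a dense subgroup.
\end{proof}

\begin{remark}\label{nien}
The group $c_0(\T)$ behaves very differently (cf.\ \cite{Ni}). Let $b=(e^{-n})_{n\in\N}\in c_0(\T)$. For an integer $j\ne0$, the least $n\in\N$ with $|j|e^{-n}\le1/2$ satisfies $\|je^{-n}\|>1/(2e)$. So $b$ generates a discrete subgroup. Every continuous character of $c_0(\T)$ is a finite integer combination of coordinates, and $e$ is transcendental. Hence the quotient by this subgroup has no non-zero continuous characters.
\end{remark}

\section{Nuclearity, unitary representations and the product with $\R$}

In this section (i)--(iv) are the conditions of Theorem \ref{class}. Since $R_l\ge2^l$, condition (ii) holds as soon as $k_l\le cR_l^{\,d}$ for some constants $c,d$ and all large $l$.

\subsection{Nuclearity}

\begin{Pro}\label{nuclear}
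Conditions {\em (i)} and {\em (ii)} are equivalent.
\end{Pro}

\begin{proof}
(i)$\Rightarrow$(ii). Apply Proposition \ref{pack} to $U_0$, and choose $i$ with $U_i\subset V$. Let $l\ge i+3$, and take $\rho$ and $e_1,\dots,e_{k_l}$ from Lemma \ref{cube}. The $2^{k_l}$ subset sums of the $e_r$ lie in $U_i$. By (\ref{frame}), the difference of two of them has $|\cdot|_\infty$-norm between $\rho/2$ and $3\rho/2<1/2$. So their mutual $N_0$-distances are at least $\rho/2=1/(16R_l^{\,i})$.

Put $n=5R_l^{\,i}$. By Lemma \ref{circle}(a), $N_0\le1/(4n)<\rho/2$ on $(U_0)_{(n)}$. Therefore $2^{k_l}\le(6n)^{4n}$, and
$$
k_l\le24n^2=600R_l^{\,2i}\qquad(l\ge i+3).
$$

(ii)$\Rightarrow$(i). Let $E$ be the K\"othe space of all real families $(x_{l,r})$ for which the norms $\sup_{l,r}R_l^{\,i}|x_{l,r}|$ are finite for all $i$. Since $\sum_lk_lR_l^{-C-1}<\infty$, the space $E$ is nuclear by the Grothendieck--Pietsch criterion \cite[6.1]{Pi}. The integer families form a discrete subgroup of $E$. The quotient is the group of all $x\in\prod_l\T^{k_l}$ with finite norms $N_i(x)$, topologized by these norms. So $G$ is a subgroup of a Hausdorff quotient of a nuclear space, and hence it is nuclear.
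\end{proof}

\subsection{Unitary representations}

\begin{Pro}\label{unitary}
Conditions {\em (ii)} and {\em (iii)} are equivalent.
\end{Pro}

\begin{proof}
(ii)$\Rightarrow$(iii). Put $\psi_i(x)=\sum_{l,r}R_l^{\,2i}(1-\cos2\pi x_{l,r})$. We have $8\|t\|^2\le1-\cos2\pi t\le2\pi^2\|t\|^2$ for $t\in\T$, and $\sum_lk_lR_l^{-2C}\le1$. Hence
$$
8N_i(x)^2\le\psi_i(x)\le2\pi^2N_{i+C}(x)^2 .
$$
The function $e^{-\psi_i}$ is a pointwise limit of products of the positive definite functions $\exp(c\cos2\pi x_{l,r}-c)$, $c>0$. So it is positive definite. By the displayed inequalities, the functions $e^{-\psi_i}$ are continuous and determine the neighborhoods of $0$. The direct sum of the associated cyclic representations is thus a topological embedding.

(iii)$\Rightarrow$(ii). We use a standard averaging argument. Let $T$ be a unitary representation of $G$ which is a topological embedding. There are unit vectors $v_1,\dots,v_M$ such that $x\in U_0$ whenever $T(x)$ moves all of them sufficiently little. Put $\varphi(x)=\frac1M\sum_a\langle T(x)v_a,v_a\rangle$. This is a continuous positive definite function with $\varphi(0)=1$, and for some $\varepsilon>0$
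$$
1-\operatorname{Re}\varphi(x)>\varepsilon\qquad(x\notin U_0).
$$
Choose $i$ such that $1-\operatorname{Re}\varphi\le\varepsilon/8$ on $U_i$. Let $l\ge i+3$, and take $\rho$ and $e_1,\dots,e_{k_l}$ from Lemma \ref{cube}. On the finite group $X_l$, the function $\varphi$ is the Fourier transform of a probability measure $\mu$ on $Y_l$. For $\chi\in Y_l$ put $S(\chi)=\sum_r\|\chi(e_r)\|^2$.

Average $\varphi$ over all subset sums of the $e_r$, which lie in $U_i$. Since $|\cos\pi t|\le e^{-\|t\|^2}$, we obtain
$$
1-\frac\varepsilon8\le\int\prod_r|\cos\pi\chi(e_r)|\,d\mu(\chi)\le\int e^{-S}\,d\mu .
$$
Hence $\mu\{S>1\}\le\varepsilon/4$.

Now let $n=4R_l^{\,i}$. The $r$-th coordinate of $ne_r$ is within $n\eta_l<1/4$ of $n\rho=1/2$, so $ne_r\notin U_0$. Consequently
$$
\varepsilon<\frac1{k_l}\sum_r\int\big(1-\cos2\pi n\chi(e_r)\big)\,d\mu(\chi)\le2\mu\{S>1\}+\frac{2\pi^2n^2}{k_l}\le\frac\varepsilon2+\frac{2\pi^2n^2}{k_l}.
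$$
This gives $k_l\le64\pi^2\varepsilon^{-1}R_l^{\,2i}$ for all $l\ge i+3$.
\end{proof}

\subsection{The product with the real line}

The group $X_l$ has no non-trivial proper subgroups, but it contains points very close to a given cyclic subgroup of $\T^{k_l}$. The error becomes visible only after multiplication by a large integer, and an additional real coordinate keeps such multiples away from $0$. One real coordinate will serve all the blocks at once.

Let $D=\Z[1/2]$ be the group of dyadic rationals, and let
$$
z_l=(2^{-1},2^{-2},\dots,2^{-k_l})\in\T^{k_l}.
$$
For $n\in\Z$ we have $nz_l=0$ if $2^{k_l}$ divides $n$. Otherwise $n=2^uv$ with $v$ odd and $u<k_l$. Then the coordinate $u+1$ of $nz_l$ equals $1/2$, and $\|nz_l\|=1/2$.

By (A3), choose $w_l\in X_l$ with $\|w_l-z_l\|\le\eta_l$. Since $q_l$ is odd, there is a unique homomorphism $f_l:D\to X_l$ with $f_l(2^{-K_l})=w_l$. By the definition of $\eta_l$,
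\begin{equation}\label{approx}
\|f_l(t)-nz_l\|\le|t|\,R_l^{-l}\qquad\text{for }t=n2^{-K_l},\ n\in\Z.
\end{equation}
In particular,
\begin{equation}\label{small}
\|f_l(t)\|\le|t|\,R_l^{-l}\qquad\text{for }t\in2^{-K_{l-1}}\Z .
\end{equation}
For a fixed $t\in D$, (\ref{small}) applies to all large $l$. So $f(t)=(f_l(t))_l$ defines a homomorphism $f:D\to G$. Put
$$
\Gamma=\{(f(t),t):t\in D\},\qquad\Gamma_0=\{(f(t),t):t\in3D\}.
$$
Then $\Gamma_0$ has index $3$ in $\Gamma$.

\begin{Pro}\label{line}
\begin{itemize}
\item[(a)] $\Gamma$ is a discrete subgroup of $G\times\R$. Hence $\Gamma_0$ is discrete and closed.
\item[(b)] If {\em (ii)} fails, then every continuous character of $G\times\R$ which vanishes on $\Gamma_0$ also vanishes on $\Gamma$.
\end{itemize}
\end{Pro}

\begin{proof}
(a) Let $t\in D$ and $0<|t|<1/2$. Let $l\in\N$ be least such that $t=n2^{-K_l}$ for an integer $n$. As $t\notin2^{-K_{l-1}}\Z$, the number $n$ is not divisible by $2^{k_l}$. By (\ref{approx}),
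$$
\|f_l(t)\|\ge\frac12-|t|R_l^{-l}>\frac14 .
$$
Therefore $\Gamma$ meets $U_0\times(-1/2,1/2)$ only at $0$.

(b) A continuous character of $G\times\R$ has the form $(x,t)\mapsto\xi(x)+st$, with $\xi\in G^\wedge$ and $s\in\R$. Suppose that it vanishes on $\Gamma_0$ but not on $\Gamma$. Then
\begin{equation}\label{third}
\|\xi(f(t))+st\|=\frac13\qquad\text{for all }t\in D\setminus3D .
\end{equation}
By Proposition \ref{dual}, $\xi(x)=\sum_hm_h\cdot x_h$, where $|m_h|_1\le R_h^{\,i}$ for some $i$ and all $h$.

Since (ii) fails, there are infinitely many $l>i$ with $k_l\ge R_l^{\,i+2}$. Fix such an $l$, and write $R=R_l$. The set $\{1,\dots,k_l\}$ contains $R^i+1$ disjoint intervals of length $R$, while $m_l$ has at most $R^i$ non-zero entries. So there is an integer $j\ge0$ with $j+R\le k_l$ such that
\begin{equation}\label{gap}
m_{l,r}=0\qquad\text{for }j<r\le j+R .
\end{equation}
Put $n=Q_{l-1}2^j$ and $t=n2^{-K_l}$. By (A1), $t\in D\setminus3D$. By (A2), $0<t\le R2^{-R}$. We estimate the terms of $\xi(f(t))=\sum_hm_h\cdot f_h(t)$.

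For $h<l$ we have $f_h(t)=Q_{l-1}f_h(2^{j-K_l})=0$, since $q_h$ divides $Q_{l-1}$.

For $h>l$ we have $t\in2^{-K_{h-1}}\Z$, so (\ref{small}) gives $\|m_h\cdot f_h(t)\|\le tR_h^{\,i-h}\le t2^{-h}$.

For $h=l$, (\ref{approx}) gives $\|m_l\cdot f_l(t)-m_l\cdot nz_l\|\le t2^{-l}$ in the same way. Moreover,
$$
m_l\cdot nz_l=Q_{l-1}\sum_{r=1}^{k_l}m_{l,r}2^{j-r}\pmod 1 .
$$
The terms with $r\le j$ are integers, and those with $j<r\le j+R$ vanish by (\ref{gap}). Hence $\|m_l\cdot nz_l\|\le R^{i+1}2^{-R}$.

Adding these estimates, we get
$$
\|\xi(f(t))+st\|\le R^{i+1}2^{-R}+(1+|s|)t\le(2+|s|)R^{i+1}2^{-R}.
$$
Here $i$ and $s$ are fixed, and $R=R_l$ can be taken arbitrarily large. This contradicts (\ref{third}).
\end{proof}

We can now prove the theorems stated in the Introduction.

\medskip

\noindent{\bf Proof of Theorem \ref{class}.}
The first assertion follows from Proposition \ref{basic} and Theorem \ref{subgroups}. Conditions (i), (ii) and (iii) are equivalent by Propositions \ref{nuclear} and \ref{unitary}.

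(i)$\Rightarrow$(iv). The group $G\times\R$ is complete, metrizable and nuclear, so Theorem \ref{ban} applies.

(iv)$\Rightarrow$(ii). Suppose that (ii) fails. By Proposition \ref{line}, the quotient $(G\times\R)/\Gamma_0$ is Hausdorff, and all its continuous characters vanish on the subgroup $\Gamma/\Gamma_0$ of order $3$. Hence this quotient is not reflexive. $\ \Box$

\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
By Lemma \ref{exist} there is an admissible system $\SS$ with $k_l=R_l^{\,l}$ for all $l$. For this system (ii) fails. The group $G=G(\SS)$ is Polish by Proposition \ref{basic}. It is monothetic and satisfies (a) by Theorem \ref{subgroups}. It satisfies (b) by Propositions \ref{nuclear} and \ref{unitary}, and (c) by Proposition \ref{line}. $\ \Box$

\begin{corollary}
Let $G$ be the group just constructed.
\begin{itemize}
\item[(a)] No infinite closed subgroup and no infinite Hausdorff quotient of $G$ is nuclear. The infinite closed subgroups form a family of continuum many pairwise non-isomorphic strongly reflexive Polish groups.
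\item[(b)] Among Polish groups, strong reflexivity is preserved neither by finite products nor by local isomorphisms.
\end{itemize}
\end{corollary}

\begin{proof}
(a) By Theorem \ref{subgroups}, each of these groups is isomorphic to some $G_I$ with $I$ infinite. The subsystem $(R_l,k_l,X_l)_{l\in I}$, enumerated increasingly, is admissible and fails (ii), and its group is $G_I$. So Theorem \ref{class} applies. The set $I$ can be recovered from $G_I$, which has an element of order $q_l$ iff $l\in I$.

(b) The groups $G$ and $\R$ are strongly reflexive, and $G\times\R$ is not. The group $G\times\T$ is locally isomorphic to $G\times\R$, and it is strongly reflexive by \cite{BCM}.
\end{proof}

\section{Open questions}

Within our class, multiplication by $\R$ restores the converse of Theorem \ref{ban}. We do not know whether it does so in general.

\begin{qu}
Let $G$ be a metrizable group such that $G\times\R$ is strongly reflexive. Must $G$ be nuclear?
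\end{qu}

The groups $G(\SS)$ are totally disconnected, and Theorem \ref{subgroups} depends on their torsion.

\begin{qu}
Is there a connected strongly reflexive Polish group which is not nuclear?
\end{qu}

A Hausdorff group is a {\it Schwartz group} \cite{ACDT} if for every neighborhood $U$ of $0$ there are a neighborhood $V$ of $0$ and finite sets $F_n$ such that $V\subset F_n+U_{(n)}$ for all $n$. By (\ref{tail}), every $G(\SS)$ is a Schwartz group. The dimensions $k_l$ are arbitrary, so the proof of Proposition \ref{nuclear} shows that strong reflexivity imposes no bound on the growth of the sets $F_n$. The qualitative problem remains.

\begin{qu}
Is every metrizable strongly reflexive group a Schwartz group?
\end{qu}

\end{document}
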